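\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\B}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fourier series over convex sets]
{Sharp smoothness for almost everywhere convergence of Fourier series
over convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider partial sums of Fourier series on $\T^d$, $d\ge2$, over
arbitrary bounded convex sets of frequencies. We prove that, as the sets
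exhaust $\R^d$, these sums converge almost everywhere for every
$f\in H^s(\T^d)$ if and only if $s>\frac{d(d-1)}{2(d+1)}$. The H\"older
classes have the same threshold, which is $1/3$ in the plane, and at the
threshold there can be divergence at every point. The underlying maximal
inequality is an analytic counterpart of Andrews' bound for the number
of vertices of a lattice polytope. Its proof combines a bilinear
estimate for boundary layers with separated slopes, valid uniformly over
lattices, with induction on the scale and on the dimension. We also
solve the problem for Fourier integrals, where the threshold drops to
$\max\{\frac{d-2}2,\frac14\}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $d\ge2$, let $e(t)=e^{2\pi it}$, and let $B_R$ be the closed ball of
radius $R$ about the origin. For $f\in L^2(\T^d)$ and a bounded convex
set $C\subset\R^d$, define
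\[
 S_Cf(x)=\sum_{n\in C\cap\Z^d}\widehat f(n)e(n\cdot x).
\]
We say that the Fourier series of $f$ \emph{converges over convex sets}
at $x$ if
\begin{equation}\label{eq:convergence}
 \lim_{R\to\infty}\ \sup_{C\supset B_R}|S_Cf(x)-f(x)|=0,
\end{equation}
and that it \emph{diverges unboundedly} at $x$ if
$\sup_{C\supset B_R}|S_Cf(x)|=\infty$ for every $R$. Condition
\eqref{eq:convergence} includes the convergence of the cubic,
rectangular, spherical, ellipsoidal and polyhedral sums all at once.

\subsection{The convex maximal operator}
Almost everywhere convergence over convex sets is governed by
\[
 \cS f(x)=\sup_C|S_Cf(x)|,
\]
where $C$ runs over all bounded convex sets.

We first recall what is known for smaller families. In one dimension the
Fourier series of every $L^2$ function converges almost everywhere, by
Carleson's theorem~\cite{Carleson}. Fefferman~\cite{FefC} and
Sj\"olin~\cite{Sjolin} extended this to dilates of a fixed polygon and to
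cubes. Once the shape is allowed to vary, some smoothness is needed:
Fefferman~\cite{FefD} found a continuous function on $\T^2$ whose
rectangular sums diverge everywhere. Determining how much smoothness is
needed is the classical problem of Weyl multipliers; see the
surveys~\cite{DySurvey,Konyagin}. For rectangles in the plane it was
solved by Sj\"olin~\cite{Sjolin} and Nikishin~\cite{Nikishin}, and the
answer is logarithmic. For balls a logarithmic condition is sufficient;
see~\cite{Ashurov,CS}.

For the family of all convex sets, the condition $f\in H^s$ with $s>d/2$
gives absolute convergence. Applying Carleson's theorem on each lattice
line parallel to an axis, and then the Cauchy--Schwarz inequality,
lowers this to $s>(d-1)/2$. We know of no better sufficient condition in
the literature, in any dimension $d\ge2$. In this paper we find the exact
range of $s$ in every dimension, for both series and integrals.

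\subsection{The periodic case}
Define
\[
 \theta_d=\frac{d-1}{d+1},\qquad
 s_d=\frac{d\theta_d}2=\frac{d-2}2+\frac1{d+1}.
\]
Thus $s_2=1/3$, $s_3=3/4$ and $s_4=6/5$. Our main result identifies
$s_d$ as the threshold and decides the endpoint.

\begin{theorem}\label{thm:main}
If $s>s_d$, then
\begin{equation}\label{eq:main-bound}
 \|\cS f\|_{L^2(\T^d)}\le C_s\|f\|_{H^s(\T^d)},
\end{equation}
and the Fourier series of every $f\in H^s(\T^d)$ converges over convex
sets almost everywhere. Conversely, there is
$f\in H^{s_d}(\T^d)\cap C^{s_d}(\T^d)$ whose Fourier series diverges
unboundedly at every point.
\end{theorem}

Here $C^s$ is the H\"older class. Since $C^s\subset H^{s'}$ for $s'<s$,
almost everywhere convergence holds throughout $C^s$ if and only if
$s>s_d$.

The positive part comes from the following estimate for a box of
frequencies.

\begin{theorem}\label{thm:frequency}
Let $N_1,\dots,N_d\ge1$ and $\Omega=\prod_i[-N_i,N_i]$. For every
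$\varepsilon>0$,
\begin{equation}\label{eq:frequency-bound}
 \Big\|\sup_{C\subset\Omega}|S_Cf|\Big\|_2
 \le C_\varepsilon(N_1\cdots N_d)^{\theta_d/2+\varepsilon}\|f\|_2.
\end{equation}
\end{theorem}

The exponent $\theta_d$ is familiar from the geometry of numbers.
Andrews~\cite{Andrews} proved that a lattice polytope of volume $W>0$ has
$O(W^{\theta_d})$ vertices. This is attained by the polygons of
Jarn\'ik~\cite{Jarnik} and, in all dimensions, by the convex hull of the
lattice points in a ball~\cite{BL}. If $V\subset\Omega$ is the vertex set
of a lattice polytope, then every subset of $V$ is cut out by a convex
set. Hence $f=\sum_{n\in V}e(n\cdot x)$ satisfies $\cS f\ge\#V/4$
everywhere, and \eqref{eq:frequency-bound} gives
$\#V\lesssim_\varepsilon|\Omega|^{\theta_d+\varepsilon}$.
Theorem~\ref{thm:frequency} says that, up to the $\varepsilon$, no choice
of coefficients does worse than Andrews' bound allows for a vertex set.

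We leave open whether the $\varepsilon$ in \eqref{eq:frequency-bound} can
be removed, and what the threshold is for Sobolev spaces based on $L^p$
with $p<2$.

\subsection{The Euclidean case}
For $f\in L^2(\R^d)$ put
$S_Cf(x)=\int_C\widehat f(\xi)e(x\cdot\xi)\,d\xi$, and define $\cS$,
convergence and unbounded divergence as before. Let
\[
 s_d^*=\max\Big\{\frac{d-2}2,\frac14\Big\}.
\]

\begin{theorem}\label{thm:integrals}
If $s>s_d^*$, then
$\|\cS f\|_{L^2(X)}\le C_s\|f\|_{H^s(\R^d)}$ for every unit ball $X$, and
the Fourier integral of every $f\in H^s(\R^d)$ converges over convex sets
almost everywhere. Conversely, there is $f\in H^{s_d^*}(\R^d)$ whose
Fourier integral diverges unboundedly almost everywhere.
\end{theorem}

Since $s_d^*<s_d$, series require more smoothness than integrals in every
dimension.

\subsection{Strategy of the proof}
We linearize the supremum and estimate $TT^*$, as in the method of
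Kolmogorov, Seliverstov and Plessner~\cite[Chapter XIII]{Zygmund}. A
telescoping sum writes $\one_C$ in terms of thin layers along
$\partial C$. We cut each layer into pieces on which the slope is constant
up to $1/K$, by a stopping time of the kind used by Birman and
Solomyak~\cite{BS}.

\subsubsection*{Separated and nearby slopes}
Two pieces of width $r$ with separated slopes meet in the
$r$-neighborhood of a set of codimension two. This gives the bilinear
estimate of Proposition~\ref{prop:separated}, in the spirit of C\'ordoba's
$L^2$ argument~\cite{Cordoba}. Pieces with nearby slopes that meet lie in
comparable planks, and rescaling a plank reproduces the problem with a new
lattice. The division into a transverse part and a rescaled part follows
Tao--Vargas--Vega~\cite{TVV} and Bourgain--Guth~\cite{BG}. The exponent
$\theta_d$ is the one for which the number of planks balances their
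volume.

\subsubsection*{Degenerate lattices}
Rescaling distorts the lattice, so we must treat all lattices together.
Suppose that a lattice has $W$ points per unit volume and that its best
basis has length $\delta$. The bilinear estimate costs $W\delta^2$, which
is at most $W^{\theta_d}$ when $\delta\le W^{-1/(d+1)}$. For larger
$\delta$ we cover the lattice points by $O(1/\delta)$ hyperplanes and use
the result in dimension $d-1$. This costs
$\delta^{-1}(W\delta)^{\theta_{d-1}}$, which is at most $W^{\theta_d}$
when $\delta\ge W^{-1/(d+1)}$. The two ranges are exactly complementary.

\subsubsection*{Differences in the Euclidean case}
For integrals no induction is needed. We bound the Fourier transform of a
layer cut by an arbitrary convex set, and integrate this bound in space.

\subsection{Related results}
Weyl multipliers for another infinite-dimensional family, the monotone
sets of $u$-convergence in the plane, were studied by
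D'yachenko~\cite{DyU}. Suprema over half-spaces through the origin lead to
the maximal directional Hilbert transform. For $M$ directions in $\R^d$,
$d\ge3$, Kim and Pramanik~\cite{KP} obtained the essentially sharp $L^2$
bound $M^{(d-2)/(2d-2)+\varepsilon}$. With $M=N^{d-1}$ this has the
exponent $(d-2)/2$ of Theorem~\ref{thm:integrals}.
Proposition~\ref{prop:kernel} is related to the average decay of the
Fourier transform of a convex body~\cite{BHI}, but it contains an
additional supremum over convex truncations.

\subsubsection*{Organization}
The positive part of Theorem~\ref{thm:main} occupies
Sections~\ref{sec:reduction}--\ref{sec:maximal}, and the counterexample is
built in Section~\ref{sec:necessity}. Section~\ref{sec:integrals} proves
Theorem~\ref{thm:integrals}.

\subsubsection*{Notation}
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$ and on
any subscripts shown. We write $\xi=(\bar\xi,\xi_d)\in\R^{d-1}\times\R$
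and fix
\[
 Q=[-d,d]^d,\qquad Q^*=[-d-1,d+1]^d,\qquad U=[-2d,2d)^{d-1}.
\]
Dyadic cubes are half-open. For a dyadic cube $q\subset U$ we denote its
center by $\xi_q$, and the concentric open cube $k$ times as large by $kq$.

\section{Frequency reduction in the periodic case}\label{sec:reduction}
We restate Theorem~\ref{thm:frequency} in a form that survives linear
changes of variables, and deduce the positive part of
Theorem~\ref{thm:main}.

\subsection{General lattices}
In this subsection $d\ge1$. For a lattice $\Lambda\subset\R^d$, let
$W(\Lambda)$ be the reciprocal of its covolume, and let $\delta(\Lambda)$
be the least $\delta$ such that $\Lambda$ has a basis of vectors of length
at most $\delta$. Hadamard's inequality gives
$W(\Lambda)\ge\delta(\Lambda)^{-d}$. We call $\Lambda$ \emph{admissible}
if $\delta(\Lambda)\le1$.

Let $\Lambda^*$ be the dual lattice, and give $\T_\Lambda=\R^d/\Lambda^*$
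its Haar probability measure. For a bounded convex set $\Omega$, let
$\B(\Lambda,\Omega)$ be the best constant in
\[
 \int_{\T_\Lambda}\sup_{C\subset\Omega}
 \Big|\sum_{n\in C\cap\Lambda}c(n)e(n\cdot x)\Big|^2dx
 \le\B(\Lambda,\Omega)\sum_{n\in\Lambda}|c(n)|^2,
\]
the supremum being over convex sets. Put $\B(\Lambda)=\B(\Lambda,Q)$.

\begin{lemma}\label{lem:basic}
\textup{(a)} $\B(A\Lambda,A(\Omega+v))=\B(\Lambda,\Omega)$ for
$A\in GL_d(\R)$ and $v\in\Lambda$.

\textup{(b)} If finitely many disjoint bounded convex sets $\Omega_i$
cover $\Omega\cap\Lambda$, then
$\B(\Lambda,\Omega)\le\sum_i\B(\Lambda,\Omega_i)$.

\textup{(c)} If $\Lambda$ is admissible and $\Omega$ has diameter $O(1)$,
then $\B(\Lambda,\Omega)\lesssim\B(\Lambda)\lesssim W(\Lambda)$.
\end{lemma}

\begin{proof}
Part (a) is a change of variables. For (b), the sets $C\cap\Omega_i$ are
convex, so the maximal function has $L^2$ norm at most
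$\sum_i\B(\Lambda,\Omega_i)^{1/2}\|c\one_{\Omega_i}\|_2$. Now use the
Cauchy--Schwarz inequality. For (c), cover $\Omega$ by $O(1)$ disjoint
half-open unit cubes. Every point is within $d/2$ of $\Lambda$, so each
cube has a lattice translate inside $Q$, and (a) and (b) apply. Finally,
$\B(\Lambda)\le\#(Q\cap\Lambda)\lesssim W(\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:lattice}
For $d\ge1$, $\varepsilon>0$ and every admissible $\Lambda\subset\R^d$,
\[
 \B(\Lambda)\lesssim_\varepsilon W(\Lambda)^{\theta_d+\varepsilon}.
\]
\end{proposition}

Theorem~\ref{thm:frequency} follows by taking
$\Lambda=\prod_iN_i^{-1}\Z$.

\subsection{Proof of the sufficiency part of Theorem~\ref{thm:main}}
\label{sec:sufficiency}
For a tuple $\mathbf N=(N_1,\dots,N_d)$ of powers of two, let
$f_{\mathbf N}$ be the part of $f$ with frequencies satisfying
$N_i\le1+|n_i|<2N_i$ for all $i$. A convex set meets a box in a convex
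set, so Theorem~\ref{thm:frequency} gives
$\|\cS f_{\mathbf N}\|_2\lesssim_\varepsilon
(N_1\cdots N_d)^{\theta_d/2+\varepsilon/4}\|f_{\mathbf N}\|_2$.
Summing with the Cauchy--Schwarz inequality, we obtain
\[
 \|\cS f\|_2^2\lesssim_\varepsilon
 \sum_{n\in\Z^d}|\widehat f(n)|^2
 \prod_{i=1}^d(1+|n_i|)^{\theta_d+\varepsilon}.
\]
This is stronger than \eqref{eq:main-bound}, because $d\theta_d=2s_d$.
For every trigonometric polynomial $p$, the limit in
\eqref{eq:convergence} is at most $\cS(f-p)(x)+|f-p|(x)$. Letting $p\to f$
in $H^s$ shows that it vanishes almost everywhere.

\section{Boundary layers and proof of Theorem~\ref{thm:frequency}}
\label{sec:layers}
We begin with two facts about convex sets that are used for both series
and integrals. We then state two recursive estimates and derive
Proposition~\ref{prop:lattice} from them.

\subsection{Boundary layers}
A \emph{profile} is a function $g:\R^{d-1}\to\R$ that is the minimum of
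finitely many affine functions with gradients in $[-1,1]^{d-1}$. For
$0<r\le1$, a \emph{layer of width $r$} with profile $g$ is a function
\[
 a=(\one_G-\one_{G+w})\one_E,\qquad G=\{\xi:\xi_d\le g(\bar\xi)\},
\]
where $|w|\le r$ and $E\subset Q^*$ is convex. The set $G+w$ lies under
the graph of $\widetilde g=g(\cdot-\bar w)+w_d$, and
$|g-\widetilde g|\le dr$. Hence
\begin{equation}\label{eq:support}
 a(\xi)\ne0\quad\Longrightarrow\quad
 \bar\xi\in U,\quad|\xi_d-g(\bar\xi)|\le dr.
\end{equation}
For $q\subset U$ we abbreviate $a\one_{q\times\R}$ to $a\one_q$. If $q$ is
a cube, this is a difference of two indicator functions of convex sets.

\begin{lemma}\label{lem:layers}
If $C\subset Q$ is a closed convex polytope and $|w|\le r\le1$, then
$\one_C-\one_{C+w}=\sum_{k=1}^{2d}a_k$, where $a_k$ is a layer of width
$r$ after a signed permutation of the coordinates that depends only on $k$.
\end{lemma}

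\begin{proof}
Write $C$ as an intersection of finitely many closed half-spaces,
including the $2d$ that define $Q$. Sort them into $2d$ classes by the
position and sign of a coordinate of largest modulus of the outer normal.
The intersection $G_k$ of the $k$th class is the region under a profile,
in suitably permuted coordinates. Since $C=\bigcap_kG_k$ and
$C\cup(C+w)\subset Q^*$,
\[
 \one_C-\one_{C+w}=\sum_k(\one_{G_k}-\one_{G_k+w})\,
 \one_{Q^*}\prod_{l<k}\one_{G_l+w}\prod_{l>k}\one_{G_l}.\qedhere
\]
\end{proof}

For a profile $g$ and a dyadic cube $q$, let $\omega_g(q)$ be the diameter
of the set of values taken by $\nabla g$ on $3q$, at the points where it
exists.

\begin{lemma}[Oscillation of the slope]\label{lem:oscillation}
For every dyadic $\ell\le1$,
\[
 \sum_q\omega_g(q)\lesssim\ell^{2-d},
\]
where the sum is over the dyadic cubes $q\subset U$ of side $\ell$.
\end{lemma}

\begin{proof}
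Let $u_1,\dots,u_{d-1}$ be the coordinate vectors multiplied by $3d\ell$,
and put
\[
 \Delta_i(q)=2g(\xi_q)-g(\xi_q+u_i)-g(\xi_q-u_i)\ge0.
\]
Choose an affine function $L\ge g$ with $L(\xi_q)=g(\xi_q)$. Then $h=L-g$
is convex and nonnegative, and $h(\xi_q+u_i)+h(\xi_q-u_i)=\Delta_i(q)$. The
convex hull of the points $\xi_q\pm u_i$ contains $5q$, so
$h\le\sum_i\Delta_i(q)$ on $5q$. Convexity gives
$\ell|\nabla h|\le\sup_{5q}h$ on $3q$, whence
$\omega_g(q)\le2\ell^{-1}\sum_i\Delta_i(q)$. Along a row of cubes in the
$i$th direction, the sum of the $\Delta_i(q)$ telescopes to at most $6d$
first differences of $g$, each of size $O(\ell)$. There are
$O(\ell^{2-d})$ rows.
\end{proof}

\subsection{The main estimates}
In the next two statements $d\ge2$, the lattice $\Lambda\subset\R^d$ is
admissible, $W=W(\Lambda)$ and $\delta=\delta(\Lambda)$. Their proofs are
given in Section~\ref{sec:maximal}.

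\begin{proposition}[Reduction of the scale]\label{prop:scale}
Let $K\ge4$ be a power of two and let $\mathsf A\ge0$. Suppose that
$\B(\Lambda')\le\mathsf A\,W(\Lambda')^{\theta_d}$ for every admissible
$\Lambda'\subset\R^d$ with $W(\Lambda')\le W/K$. Then
\[
 \B(\Lambda)\lesssim(\log2W)^{d+4}
 \bigl(\mathsf A\,W^{\theta_d}+K^4W\delta^2\bigr).
\]
\end{proposition}

\begin{proposition}[Reduction of the dimension]\label{prop:dimension}
There is an admissible lattice $\Lambda'\subset\R^{d-1}$ with
$W(\Lambda')\lesssim W\delta$ and
$\B(\Lambda)\lesssim\delta^{-1}\B(\Lambda')$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:lattice}}
We use induction on $d$. If $d=1$, then $\Lambda=\delta\Z$. After choosing
an interval $C_x\subset Q$ for each $x$, the kernel of $TT^*$ is
$\sum_{n\in C_x\cap C_{x'}\cap\Lambda}e(n(x-x'))$. Its modulus is
$O(\min\{W,\dist(\delta(x-x'),\Z)^{-1}\})$, and Schur's test gives
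$\B(\Lambda)\lesssim\log2W$. Now let $d\ge2$ and fix $\varepsilon>0$.

\subsubsection*{Lattices with $\delta>W^{-1/(d+1)}$}
Since $\theta_{d-1}=(d-2)/d$, Proposition~\ref{prop:dimension} and the
result in dimension $d-1$ give
\begin{equation}\label{eq:coarse}
 \B(\Lambda)\lesssim_\varepsilon
 W^{\frac{d-2}d+\varepsilon}\delta^{-\frac2d}
 \le W^{\frac{d-2}d+\frac2{d(d+1)}+\varepsilon}
 =W^{\theta_d+\varepsilon}.
\end{equation}

\subsubsection*{The remaining lattices}
Let $W_0=W_0(d,\varepsilon)$ be large. By \eqref{eq:coarse} and
Lemma~\ref{lem:basic}(c), there is $C_\varepsilon\ge1$ such that
\begin{equation}\label{eq:induction}
 \B(\Lambda)\le C_\varepsilon W^{\theta_d+\varepsilon}
\end{equation}
whenever $W\le W_0$ or $\delta>W^{-1/(d+1)}$. Suppose that neither
condition holds. By induction on $\lfloor\log_2W\rfloor$, we may assume
\eqref{eq:induction} for all admissible $\Lambda'$ with
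$W(\Lambda')\le W/2$. Let $K$ be the power of two in
$[W^{\varepsilon/8},2W^{\varepsilon/8})$; then $K\ge4$ if $W_0$ is large.
Proposition~\ref{prop:scale} applies with
$\mathsf A=C_\varepsilon(W/K)^\varepsilon$, and $W\delta^2\le W^{\theta_d}$.
Therefore
\[
 \B(\Lambda)\lesssim(\log2W)^{d+4}
 \bigl(W^{-\varepsilon^2/8}+W^{-\varepsilon/2}\bigr)
 C_\varepsilon W^{\theta_d+\varepsilon}.
\]
The implicit constant depends only on $d$. A choice of $W_0$ that does not
depend on $C_\varepsilon$ thus yields \eqref{eq:induction} for $\Lambda$.
\qed

\section{A bilinear \texorpdfstring{$L^2$}{L2} estimate}\label{sec:bilinear}
Here we estimate the interaction of two averaged layers. The shape of the
lattice enters the result only through the factor $W\delta^2$.

\subsection{Symbols and averaging}
Fix an admissible $\Lambda\subset\R^d$, $d\ge2$, with a basis
$v_1,\dots,v_d$ of vectors of length at most $\delta=\delta(\Lambda)$, and
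let $W=W(\Lambda)$. A \emph{symbol} is a measurable assignment
$x\mapsto a_x$, $x\in\T_\Lambda$, of one of finitely many real functions on
$\R^d$ with bounded support. Put
\[
 T_ac(x)=\sum_{n\in\Lambda}a_x(n)c(n)e(n\cdot x),
\]
and let $\|a\|$ be the norm of $T_a:\ell^2(\Lambda)\to L^2(\T_\Lambda)$.
For $j\ge0$ define
\[
 F_j=\Big\{\sum_ik_iv_i:k_i\in\Z,\ 0\le k_i<2^j\Big\},\qquad
 r_j=d2^j\delta,
\]
and let $\nu_j$ be the uniform probability measure on $F_j$. Translating
all $a_x$ by one lattice vector does not change $\|a\|$. Hence
\begin{equation}\label{eq:averaging}
 \|a*\nu_j\|\le\|a\|,
\end{equation}
where the convolution acts on the frequency variable. For two functions
$a,b$ put
\[
 \cK_j(a,b;z)=\sum_{m\in\Lambda}(a*\nu_j)(m)\,(b*\nu_j)(m)\,e(m\cdot z).
\]
If $a$ and $b$ are symbols, then $T_{a*\nu_j}T_{b*\nu_j}^*$ has kernel
$\cK_j(a_x,b_{x'};x-x')$. We shall dominate such kernels by
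\begin{equation}\label{eq:dirichlet}
 D_j(z)=\prod_{i=1}^d\min\{2^j,\dist(v_i\cdot z,\Z)^{-1}\},\qquad
 \int_{\T_\Lambda}D_j\lesssim(1+j)^d.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $|a|,|b|\le1$ and $r=r_j$, and let $\cN(a)$ denote the closed
$2r$-neighborhood of $\{a\ne0\}$. Then
\[
 |\cK_j(a,b;z)|\lesssim W\delta^2r^{-2}\,|\cN(a)\cap\cN(b)|\,D_j(z).
\]
\end{lemma}

\begin{proof}
Expanding the convolutions gives
\[
 \cK_j(a,b;z)=2^{-2jd}\sum_{n,n'\in\Lambda}a(n)b(n')
 \sum_{m\in(n+F_j)\cap(n'+F_j)}e(m\cdot z).
\]
The inner sum is a product of $d$ geometric sums of length at most $2^j$,
so its modulus is at most $D_j(z)$. It is empty unless $n-n'\in F_j-F_j$.
This leaves $O(2^{jd})$ values of $n'$ for each $n$ and forces
$|n-n'|\le r$. The fundamental cell $\Pi=\sum_i[0,1)v_i$ lies in $B_r$.
Thus, for every $n$ that contributes, $n+\Pi\subset\cN(a)\cap\cN(b)$. These
cells are disjoint and have volume $1/W$, so at most
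$W|\cN(a)\cap\cN(b)|$ values of $n$ contribute. It remains to note that
$2^{-jd}\le2^{-2j}=(d\delta/r)^2$.
\end{proof}

\subsection{Separated slopes}

\begin{proposition}\label{prop:separated}
Let $a_1,a_2$ be layers of width $r=r_j$ with profiles $g_1,g_2$, and let
$q_1,q_2$ be dyadic cubes of side $\ell\ge4r$. Suppose that
$\sigma_1,\sigma_2\in\R^{d-1}$ satisfy
\[
 |\nabla g_i-\sigma_i|\le d/K\ \text{ on }3q_i,\qquad
 |\sigma_1-\sigma_2|\ge4d/K.
\]
Then
\[
 |\cK_j(a_1\one_{q_1},a_2\one_{q_2};z)|
 \lesssim K\ell^{d-2}\,W\delta^2D_j(z).
\]
\end{proposition}

\begin{proof}
Let $\xi\in\cN(a_1\one_{q_1})\cap\cN(a_2\one_{q_2})$. By \eqref{eq:support},
\[
 \bar\xi\in3q_1\cap3q_2,\qquad|\xi_d-g_1(\bar\xi)|\lesssim r,\qquad
 |g_1(\bar\xi)-g_2(\bar\xi)|\lesssim r.
\]
On the box $3q_1\cap3q_2$, the function $g_1-g_2$ increases at rate at
least $2d/K$ in the direction of $\sigma_1-\sigma_2$. Each line in that
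direction therefore meets the set of possible $\bar\xi$ in length $O(Kr)$.
So the intersection has volume $O(Kr^2\ell^{d-2})$, and
Lemma~\ref{lem:kernel} applies.
\end{proof}

\section{Maximal estimates in the periodic case}\label{sec:maximal}
We now prove the two recursive estimates of Section~\ref{sec:layers}.

\subsection{Proof of Proposition~\ref{prop:scale}}
Put $\mathsf L=\log2W$, so that $1+\log(1/\delta)\lesssim\mathsf L$. A convex
set $C$ contains the same lattice points as $\conv(C\cap\Lambda)$. It is
therefore enough to bound $\|\one_{C_x}\|^2$ for a symbol given by closed
convex polytopes $C_x\subset Q$.

\subsubsection*{Telescoping}
Let $J\ge0$ be the least integer with $r_J>K^{-2}$. Then
$J\lesssim\mathsf L$ and $r_J\lesssim1$. Each element of $F_{j+1}$ is
uniquely the sum of an element of $F_j$ and an element of $2^jF_1$, so
\begin{equation}\label{eq:telescoping}
 \one_{C_x}=\one_{C_x}*\nu_J+\sum_{0\le j<J}2^{-d}\sum_{w\in2^jF_1}
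 (\one_{C_x}-\one_{C_x+w})*\nu_j.
\end{equation}
Lemma~\ref{lem:kernel}, \eqref{eq:dirichlet} and Schur's test give
\begin{equation}\label{eq:top}
 \|\one_{C_x}*\nu_J\|^2\lesssim\mathsf L^dK^4W\delta^2.
\end{equation}
In the other terms $|w|\le r_j$, and we apply Lemma~\ref{lem:layers}. A
signed permutation of the coordinates changes neither $W$ nor $\delta$. We
claim that, if $j<J$ and every $a_x$ is a layer of width $r=r_j$, then
\begin{equation}\label{eq:layer-bound}
 \|a*\nu_j\|^2\lesssim\mathsf L^{d+2}
 \bigl(\mathsf A\,W^{\theta_d}+K^2W\delta^2\bigr).
\end{equation}
The proposition follows from
\eqref{eq:telescoping}--\eqref{eq:layer-bound} and the triangle inequality.

\subsubsection*{The stopping time}
Let $g_x$ be the profile of $a_x$. Consider the dyadic cubes $q\subset U$
with side in $[Kr,1/K]$; this range contains $1/K$ because $r\le K^{-2}$.
Among those with $\omega_{g_x}(q)\le1/K$, select the maximal ones. Let
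$\mathcal Q_x^\ell$ be the set of selected cubes of side $\ell$. Then
\begin{equation}\label{eq:count}
 \#\mathcal Q_x^\ell\lesssim K\ell^{2-d}.
\end{equation}
For $\ell=1/K$ this is the trivial count. For smaller $\ell$, the parent
$\widehat q$ of a selected cube has $\omega_{g_x}(\widehat q)>1/K$, and
\eqref{eq:count} follows from Lemma~\ref{lem:oscillation}. Write
\[
 a_x=a_x^0+\sum_\ell a_x^\ell,\qquad
 a_x^\ell=\sum_{q\in\mathcal Q_x^\ell}a_x\one_q.
\]
There are $O(\mathsf L)$ values of $\ell$.

The remainder $a_x^0$ lives over cubes of the smallest side $\ell_0\sim Kr$
with $\omega_{g_x}(q)>1/K$. There are $O(K\ell_0^{2-d})$ of these, so
$|\cN(a_x^0)|\lesssim K\ell_0r\lesssim K^2r^2$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:remainder}
 \|a^0*\nu_j\|^2\lesssim\mathsf L^dK^2W\delta^2.
\end{equation}

\subsubsection*{Planks and rescaling}
Fix $\ell$. To each $q\in\mathcal Q_x^\ell$ attach one \emph{label}
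$\tau=(q,\sigma,h)$, where $\sigma\in K^{-1}\Z^{d-1}\cap[-1,1]^{d-1}$ and
$h\in(\ell/K)\Z$ satisfy
\[
 |\nabla g_x-\sigma|\le d/K\ \text{ on }3q,\qquad
 |g_x(\xi_q)-h|\le\ell/K.
\]
Let $X_\tau$ be the set of $x$ for which the label $\tau$ occurs, and put
$a_x^\tau=\one_{X_\tau}(x)\,a_x\one_q$. Then $a^\ell=\sum_\tau a^\tau$. Since
$r\le\ell/K$, \eqref{eq:support} shows that $a_x^\tau$ vanishes outside the
plank
\[
 P_\tau=\bigl\{\xi:\bar\xi\in q,\
 |\xi_d-h-\sigma\cdot(\bar\xi-\xi_q)|\le2d^2\ell/K\bigr\},
\]
which does not depend on $x$. So $a_x^\tau$ is a difference of indicator
functions of two convex subsets of $P_\tau$, and
$\|a^\tau\|^2\le4\B(\Lambda,P_\tau)$.

The linear map
\[
 A_\tau\xi=\ell^{-1}\bigl(\bar\xi,\ K(\xi_d-\sigma\cdot\bar\xi)\bigr)
\]
sends $P_\tau$ to a set of diameter $O(1)$. Its norm is at most
$(1+|\sigma|)K/\ell\le d/r\le1/\delta$, so $A_\tau\Lambda$ is admissible.
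Moreover $W(A_\tau\Lambda)=W\ell^d/K\le W/K$. By \eqref{eq:averaging},
Lemma~\ref{lem:basic} and the hypothesis of the proposition,
\begin{equation}\label{eq:plank}
 \|a^\tau*\nu_j\|^2\lesssim\mathsf A\,(W\ell^d/K)^{\theta_d}.
\end{equation}

Write $T_\tau=T_{a^\tau*\nu_j}$. For $u\in L^2(\T_\Lambda)$ we have
\[
 \|T^*_{a^\ell*\nu_j}u\|_2^2
 =\sum_{\tau,\tau'}\langle T_\tau^*u,T_{\tau'}^*u\rangle.
\]
By Lemma~\ref{lem:kernel}, only pairs with $\dist(P_\tau,P_{\tau'})\le4r$
contribute. Writing $\tau'=(q',\sigma',h')$, we call such a pair
\emph{nearby} if $|\sigma-\sigma'|<4d/K$, and \emph{separated} otherwise.

\subsubsection*{The nearby pairs}
Each $\tau$ belongs to $O(1)$ nearby pairs. Indeed, there are $O(1)$ choices
of $q'$ and $\sigma'$, and then
$h'=h+\sigma\cdot(\xi_{q'}-\xi_q)+O(\ell/K)$. Also
$T_\tau^*u=T_\tau^*(u\one_{X_\tau})$, and
$\sum_\tau\one_{X_\tau}\lesssim K\ell^{2-d}$ by \eqref{eq:count}. In view of
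\eqref{eq:plank}, the nearby pairs contribute at most a constant times
\[
 \sum_\tau\|T_\tau^*u\|_2^2
 \lesssim\mathsf A\,(W\ell^d/K)^{\theta_d}K\ell^{2-d}\|u\|_2^2
 =\mathsf A\,W^{\theta_d}(K\ell)^{\frac2{d+1}}\|u\|_2^2.
\]
Since $K\ell\le1$, this is at most $\mathsf A\,W^{\theta_d}\|u\|_2^2$.

\subsubsection*{The separated pairs}
The sum of $T_\tau T_{\tau'}^*$ over the separated pairs has kernel
$\sum\cK_j(a_x^\tau,a_{x'}^{\tau'};x-x')$. For fixed $x$ and $x'$, each cube
carries at most one label for $x$ and at most one for $x'$, and the two
cubes of a pair are within distance $\ell$. By \eqref{eq:count} there are
$O(K\ell^{2-d})$ nonzero terms. Proposition~\ref{prop:separated} therefore
bounds the kernel by $O(K^2W\delta^2D_j(x-x'))$. By Schur's test, the
separated pairs contribute $O(\mathsf L^dK^2W\delta^2\|u\|_2^2)$.

We conclude that
$\|a^\ell*\nu_j\|^2\lesssim\mathsf A\,W^{\theta_d}+\mathsf L^dK^2W\delta^2$.
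Summing the norms over $\ell$ and adding \eqref{eq:remainder} proves
\eqref{eq:layer-bound}.\qed

\subsection{Proof of Proposition~\ref{prop:dimension}}
Every lattice in $\R^d$ has a basis $b_1,\dots,b_d$ for which $\prod_i|b_i|$
is at most $\gamma=2^{d(d-1)/4}$ times the covolume;
see~\cite[Section 1]{LLL}. Take such a basis of $\Lambda$, with $b_d$ the
longest vector. Let $H$ be the span of $b_1,\dots,b_{d-1}$, and put
$\Lambda_0=\Lambda\cap H$ and $\eta=\dist(b_d,H)$. Hadamard's inequality
for $\Lambda_0$ gives $|b_d|\le\gamma\eta$. Every basis of $\Lambda$ has a
vector outside $H$, so $\eta\le\delta$. Thus
\[
 \eta\le\delta\le|b_d|\le\gamma\eta.
\]
Identify $H$ isometrically with $\R^{d-1}$. Then
$\Lambda'=\gamma^{-1}\Lambda_0$ is admissible, and
$W(\Lambda')=\gamma^{d-1}W\eta\lesssim W\delta$.

The set $Q\cap\Lambda$ is covered by $O(1/\delta)$ disjoint sections
$Q\cap(H+kb_d)$, $k\in\Z$. Translating a section by $-kb_d$ gives a convex
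set $\Omega\subset H$ of diameter $O(1)$. Restriction of characters maps the
Haar measure of $\T_\Lambda$ to that of $\T_{\Lambda_0}$. Hence
\[
 \B(\Lambda,\Omega)=\B(\Lambda_0,\Omega)
 =\B(\Lambda',\gamma^{-1}\Omega)\lesssim\B(\Lambda').
\]
Lemma~\ref{lem:basic}(b) finishes the proof.\qed

\section{Necessary conditions in the periodic case}\label{sec:necessity}
We construct the divergent series in Theorem~\ref{thm:main}. One polytope
with many vertices is enough to show that \eqref{eq:main-bound} fails for
$s<s_d$. To reach the endpoint, we place vertices at many dyadic scales on a
single convex hypersurface. In this section $s=s_d$.

\subsubsection*{Step 1: a convex function}
Let $\kappa_j=j^{-1/\theta_d}$, so that $\sum_j\kappa_j<\infty$, and define
\begin{equation}\label{eq:phi}
 \phi(y)=\sum_{j\ge1}\kappa_j\bigl(\sqrt{4^j+|y|^2}-2^j\bigr),
 \qquad y\in\R^{d-1}.
\end{equation}
This function is convex, Lipschitz and $C^2$. Its Hessian is
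$\gtrsim\kappa_j2^{-j}$ where $|y|\lesssim2^j$. Taylor's formula and
convexity give, for $|m|\lesssim2^j$ and $\ell\le2^j$,
\begin{equation}\label{eq:gap}
 \phi(y)-\phi(m)-\nabla\phi(m)\cdot(y-m)\gtrsim\kappa_j2^{-j}\ell^2
 \qquad\text{if }|y-m|\ge\ell.
\end{equation}
Put $\ell_j=\lceil A(2^j/\kappa_j)^{1/(d+1)}\rceil$, with $A=A(d)$ so large
that the left side of \eqref{eq:gap} exceeds $\ell_j^{1-d}$ when
$\ell=\ell_j$. For large $j$ we have $\ell_j\le2^j/8$. We can then choose in
$[2^j,\frac32 2^j]^{d-1}$ a family $\mathcal I_j$ of half-open cubes of side
$\ell_j$, at mutual distance at least $\ell_j$, with
\begin{equation}\label{eq:cubes}
 \#\mathcal I_j\sim(2^j/\ell_j)^{d-1}\sim2^{2sj}/j.
\end{equation}
The cubes of $\mathcal I_j$ are also at distance at least $\ell_j$ from those
of every other family.

\subsubsection*{Step 2: lattice points in convex position}
Let $(\alpha,\beta)$ be uniformly distributed in $[0,1]^{d-1}\times[0,1]$, and
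put $\psi(y)=\phi(y)+\alpha\cdot y+\beta$. The values $\psi(m)\bmod1$,
$m\in\Z^{d-1}$, are uniformly distributed and pairwise independent. Call an
integer point $m$ in a cube of $\mathcal I_j$ \emph{good} if
\[
 \lceil\psi(m)\rceil-\psi(m)\le\ell_j^{1-d}.
\]
Each cube contains $\ell_j^{d-1}$ integer points. By Bonferroni's inequality,
it contains a good one with probability at least $1/2$.

Let $R,M\ge1$. Choose an integer $R'\ge R$ such that $B_R$ lies above the
graph of $\psi-R'$ for all $(\alpha,\beta)$, and let $J$ be any large integer
with $2^J\ge2R'$. For $J\le j\le J'$, pick one good point $m$ from each cube of
$\mathcal I_j$ that has one, and let $V_j$ be the set of the corresponding
points $n=(m,\lceil\psi(m)\rceil-R')$. Then $|n|\sim2^j$ and $|n|>R$ on $V_j$.
By \eqref{eq:cubes}, the expectation of $\sum_j2^{-2sj}\#V_j$ is
$\gtrsim\sum_{J\le j\le J'}1/j$. So we can fix $J'$ and $(\alpha,\beta)$ with
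\begin{equation}\label{eq:mass}
 \sum_{J\le j\le J'}2^{-2sj}\#V_j\ge M.
\end{equation}

Put $V=\bigcup_jV_j$. For $n\in V_j$ lying over $m$, the open half-space
\[
 \bigl\{\xi:\xi_d+R'>\psi(m)+\nabla\psi(m)\cdot(\bar\xi-m)+\ell_j^{1-d}\bigr\}
\]
does not contain $n$. By \eqref{eq:gap}, it contains every point $\xi$ on or
above the graph of $\psi-R'$ with $|\bar\xi-m|\ge\ell_j$. In particular it
contains $B_R$ and $V\setminus\{n\}$. Consequently
\begin{equation}\label{eq:shatter}
 V\cap\conv(B_R\cup V')=V'\qquad\text{for every }V'\subset V.
\end{equation}

\subsubsection*{Step 3: the function}
Perform Step 2 for $k=1,2,\dots$, with disjoint ranges of $j$ and with
increasing radii $R_k\ge k$ such that $B_{R_k}$ contains all sets built
earlier. Let $V^k$ be the $k$th set and $M_k\ge1$ the corresponding sum in
\eqref{eq:mass}. Define
\[
 c_n=2^{-k}M_k^{-1/2}2^{-2sj}\quad(n\in V_j\subset V^k),\qquad
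 \Sigma_k=\sum_{n\in V^k}c_n=2^{-k}M_k^{1/2}.
\]
Since $M$ is arbitrary at each stage, we can arrange that
$\Sigma_k/4\ge k+\sum_{i<k}\Sigma_i$. Let
\[
 f=\sum_jf_j,\qquad f_j(x)=\sum_{n\in V_j}\pm c_ne(n\cdot x).
\]
For any signs, $\|f\|_{H^s}^2\sim\sum_k4^{-k}<\infty$. By \eqref{eq:cubes} we
also have $\|f_j\|_2^2\lesssim2^{-2sj}/j$. The Salem--Zygmund
inequality~\cite[Chapter 6]{Kahane} says that the signs in a trigonometric
polynomial $p$ of degree $N\ge2$ can be changed so that
$\|p\|_\infty\lesssim(\log N)^{1/2}\|p\|_2$. We may therefore assume
$\|f_j\|_\infty\lesssim2^{-sj}$. As $f_j$ has degree $O(2^j)$ and $s$ is not an
integer, it follows that $f\in C^s$.

\subsubsection*{Step 4: conclusion}
Fix $x$ and $k$. Sorting the numbers $\widehat f(n)e(n\cdot x)$ by the sign of
their real part, or of their imaginary part, we find $V'\subset V^k$ with
$|\sum_{n\in V'}\widehat f(n)e(n\cdot x)|\ge\Sigma_k/4$. The set
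$C=\conv(B_{R_k}\cup V')$ contains $V^i$ for $i<k$, meets $V^k$ in $V'$ by
\eqref{eq:shatter}, and misses $V^i$ for $i>k$. Hence $|S_Cf(x)|\ge k$. Since
$R_k\to\infty$, the series diverges unboundedly at $x$, and
Theorem~\ref{thm:main} is proved.\qed

\section{Fourier integrals}\label{sec:integrals}
We turn to Theorem~\ref{thm:integrals}. Its positive part follows from a kernel
estimate for a single layer.

\subsection{Kernel estimates}

\begin{lemma}\label{lem:planar}
Let $g_1,g_2:\R\to\R$ be concave and $\frac12$-Lipschitz, with
$|g_1-g_2|\lesssim1$. For $|\zeta|\le1$ and every bounded convex set
$E\subset\R^2$,
\[
 \Big|\iint_E\bigl(\one_{u\le g_1(t)}-\one_{u\le g_2(t)}\bigr)
 e(t+\zeta u)\,dt\,du\Big|\lesssim1.
\]
\end{lemma}

\begin{proof}
The shear $(t,u)\mapsto(t+\zeta u,u)$ carries the regions under $g_1,g_2$ to the
regions under two concave $1$-Lipschitz functions whose difference is $O(1)$.
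We may thus assume $\zeta=0$, at the price of doubling the Lipschitz constant.
Up to a null set, $E=\{t\in I,\ h_1(t)<u<h_2(t)\}$ with $h_1$ convex and $h_2$
concave. The integral equals $\int_I(m_{h_2}-m_{h_1})e(t)\,dt$, where
\[
 m_h=\min\{h,g_1\}-\min\{h,g_2\}=O(1).
\]
Integrating by parts once or twice shows that $\int m_he(t)\,dt=O(1)$ over any
interval on which $m_h$ has total variation $O(1)$, or is a difference of two
concave $2$-Lipschitz functions. We split $I$ into $O(1)$ such intervals.

The interval on which $|h_2'|\le2$ is of the second kind for $h=h_2$. On each of
the two remaining intervals, $h_2-g_1$ and $h_2-g_2$ are monotone. For $h=h_1$,
the functions $h-g_1$ and $h-g_2$ are convex on all of $I$. In these last cases
the sets $\{h\le g_i\}$ are intervals. Their endpoints produce at most five
subintervals, on each of which $m_h$ is one of $0$, $g_1-g_2$, $h-g_2$ and
$g_1-h$. The first two are of the second kind. The other two are bounded and
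monotone, convex or concave, so they are of the first kind.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $R\ge1$ be a power of two and let $a$ be a layer of width $1/R$. Then
\[
 \int_{|z|\le R}\ \sup_{E'\ \mathrm{convex}}
 \Big|\int_{E'}a(\xi)e(z\cdot\xi)\,d\xi\Big|\,dz
 \lesssim R^{2s_d^*}\log2R.
\]
\end{proposition}

\begin{proof}
Let $g$ be the profile of $a$. For each dyadic cube $q\subset U$ of side
$\ell\in[1/R,1]$, fix a value $\sigma_q$ taken by $\nabla g$ on $q$, and put
\[
 y_q=\bar z+z_d\sigma_q.
\]
We have $|y_q|\le dR$, and we may discard the null set of $z$ for which some
$y_q$ vanishes. Given $z$, select the maximal cubes among those that satisfy
$|y_q|\ge2R\omega_g(q)$ or have side $1/R$. They partition $U$. We claim that, for
each selected cube and every convex $E'$,
\begin{equation}\label{eq:cube-bound}
 \Big|\int_{E'}a\one_q\,e(z\cdot\xi)\,d\xi\Big|
 \lesssim R^{-1}\ell^{d-2}\min\{\ell,|y_q|^{-1}\}.
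\end{equation}

The bound $R^{-1}\ell^{d-1}$ follows from \eqref{eq:support}, and it proves the
claim when $\ell=1/R$. Otherwise $|y_q|\ge2R\omega_g(q)$. Fix the component of
$\bar\xi$ orthogonal to $y_q$, which ranges over a set of measure
$O(\ell^{d-2})$. In the remaining plane use the coordinates
\[
 t=y_q\cdot\bar\xi,\qquad u=R(\xi_d-\sigma_q\cdot\bar\xi).
\]
The Jacobian factor is $(R|y_q|)^{-1}$, and $z\cdot\xi=t+(z_d/R)u$. Over $q$, the
graphs of $g$ and $\widetilde g$ become graphs of concave functions of $t$ that
differ by at most $d$. Their slopes are at most $R\omega_g(q)/|y_q|\le1/2$ in
modulus; for $\widetilde g$ this uses $|w|\le\ell$. Extend both with slope $1/2$
to the left and $-1/2$ to the right. Lemma~\ref{lem:planar}, applied to the
section of $E\cap E'\cap(q\times\R)$, now gives \eqref{eq:cube-bound}.

Put $\omega^*(q)=\omega_g(\widehat q)$ if $\ell<1$, where $\widehat q$ is the
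parent of $q$, and $\omega^*(q)=d$ if $\ell=1$. If $q$ is selected and $\ell<1$,
then $|y_{\widehat q}|<2R\omega^*(q)$ and
$|\sigma_q-\sigma_{\widehat q}|\le\omega^*(q)$. So every selected cube satisfies
$|y_q|\le3R\omega^*(q)$. Integrating \eqref{eq:cube-bound} first in $\bar z$ and
then in $z_d$, we bound the integral in the proposition by a constant times
\begin{equation}\label{eq:sum}
 \sum_\ell\sum_q\ell^{d-2}
 \int_{\{y\in\R^{d-1}:\,|y|\le3R\omega^*(q)\}}\min\{\ell,|y|^{-1}\}\,dy,
\end{equation}
where $q$ now runs over all dyadic cubes of side $\ell$ in $U$. We have
$\omega^*\lesssim1$, and $\sum_q\omega^*(q)\lesssim\ell^{2-d}$ by
Lemma~\ref{lem:oscillation}. If $d\ge3$, the integral in \eqref{eq:sum} is
$O(R^{d-2}\omega^*(q))$, so each $\ell$ contributes $O(R^{d-2})$. If $d=2$, it is
$O((\ell R\omega^*(q))^{1/2})$. There are then $O(1/\ell)$ cubes, and by the
Cauchy--Schwarz inequality each $\ell$ contributes $O(R^{1/2})$. There are
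$O(\log2R)$ values of $\ell$.
\end{proof}

\subsection{The frequency-localized estimate and sufficiency}
We show that, for every power of two $N\ge2$ and every ball $X$ of radius $N$,
\begin{equation}\label{eq:local}
 \Big\|\sup_{C\subset Q}|S_Cf|\Big\|_{L^2(X)}
 \lesssim N^{s_d^*}(\log N)^{1/2}\|f\|_2.
\end{equation}
By approximation and monotone convergence, we may restrict $C$ to a finite family
of polytopes and replace the supremum by a measurable choice $C_x$. For a symbol
$a$ put $T_af(x)=\int a_x(\xi)\widehat f(\xi)e(x\cdot\xi)\,d\xi$. Let $\|a\|_R$
be the supremum of the norms of $T_a:L^2(\R^d)\to L^2(Y)$ over balls $Y$ of
diameter $R$. It does not change when all $a_x$ are translated by one vector.

Suppose that every $a_x$ is a layer of width $1/R$. The kernel of $T_aT_a^*$ is
$\int a_xa_{x'}e((x-x')\cdot\xi)\,d\xi$. It is Hermitian, and $a_{x'}$ is a
difference of two indicator functions of convex sets. Proposition~\ref{prop:kernel}
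and Schur's test give $\|a\|_R^2\lesssim R^{2s_d^*}\log2R$. Cutting an arbitrary
vector $w$ into equal steps of length at most $1/R$ and using
Lemma~\ref{lem:layers}, we obtain
\begin{equation}\label{eq:shift}
 \|\one_{C_x}-\one_{C_x+w}\|_R\lesssim(1+R|w|)R^{s_d^*}(\log2R)^{1/2}.
\end{equation}

Let $\varphi$ be a Schwartz function whose inverse Fourier transform equals one
on $B_1$ and is supported in $B_2$. Put $\varphi_R(\xi)=R^d\varphi(R\xi)$ and
$b^R_x=\one_{C_x}-\one_{C_x}*\varphi_R$. Since
$\varphi_R*\varphi_{2R}=\varphi_R$,
\[
 \one_{C_x}=b_x^N+\sum_{R=1,2,\dots,N/2}b_x^R*\varphi_{2R}+\one_{C_x}*\varphi_1,
\]
where $R$ runs over powers of two. Integrating \eqref{eq:shift} against
$|\varphi_R(w)|$ gives
\[
 \|b^R*\varphi_{2R}\|_R\lesssim\|b^R\|_R\lesssim R^{s_d^*}(\log2R)^{1/2}.
\]
This controls the term $b^N$ on $X$. The value of $T_{b^R*\varphi_{2R}}f$ at $x$
depends only on the restriction of $f$ to $x+B_{4R}$. Summing over a boundedly
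overlapping cover by balls of diameter $R$ shows that this operator obeys the
same bound on all of $L^2(\R^d)$. The last term has a bounded kernel supported
within distance $2$ of the diagonal. Adding these estimates proves
\eqref{eq:local}.

After rescaling, \eqref{eq:local} bounds the norm of $\cS f$ on a unit ball by
$O(N^{s_d^*}(\log N)^{1/2}\|f\|_2)$ whenever $\widehat f$ is supported in
$[-N,N]^d$. A dyadic decomposition gives the maximal inequality for $s>s_d^*$.
Functions with bounded spectrum are dense in $H^s$, so almost everywhere
convergence follows as in Section~\ref{sec:sufficiency}.

\subsection{Necessary conditions}

\subsubsection*{The case $d\ge3$}
Let $\widehat f(\xi)=(2+|\xi|)^{1-d}/\log(2+|\xi|)$. Then $f\in H^{(d-2)/2}$, and
$\widehat f$ has infinite integral over every slab. Given $x\ne0$ and $R$, take
an integer $k\ge R|x|$. For $\rho\ge R$, the convex sets
\[
 C_1=B_\rho\cap\{x\cdot\xi\le k\},\qquad
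 C_2=B_\rho\cap\{x\cdot\xi\le k+\tfrac18\}
\]
contain $B_R$, and
$\operatorname{Re}(S_{C_2}f-S_{C_1}f)(x)\ge2^{-1/2}\int_{C_2\setminus C_1}\widehat f$.
The right side tends to infinity with $\rho$. So the Fourier integral diverges
unboundedly at $x$.

\subsubsection*{The case $d=2$}
We repeat Section~\ref{sec:necessity} with $s=1/4$, using unit squares in place of
points. Take $\kappa_j=j^{-2}$ in \eqref{eq:phi} and
$\ell_j=\lceil A(2^j/\kappa_j)^{1/2}\rceil$. Let $m$ run over the multiples of
$2\ell_j$ in $[2^j,\frac32 2^j]$, and let $V_j$ consist of the points
$n=(m,\lceil\phi(m+1)\rceil-R')$. Then $\#V_j\sim2^{j/2}/j$, so \eqref{eq:mass}
holds for large $J'$.

The square $n+[0,1]^2$ lies on or above the graph of $\phi-R'$, and at height
$O(1)$ above the tangent line at $m$. If $A$ is large, \eqref{eq:gap} shows that
it is disjoint from the convex hull of $B_R$ and the other squares. Define $c_n$
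as in Step~3, with $B_{R_k}$ containing all earlier squares, and put
$\widehat f=\sum_nc_n\one_{n+[0,1]^2}$. Then $f\in H^{1/4}(\R^2)$. For each $x$
and $k$, Step~4 gives a convex set $C\supset B_{R_k}$ with
\[
 |S_Cf(x)|\ge k\,\Big|\int_{[0,1]^2}e(x\cdot\xi)\,d\xi\Big|.
\]
The last integral is nonzero for almost every $x$. This proves
Theorem~\ref{thm:integrals}.\qed

\end{document}
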